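\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\WEL}{\textsc{Wel}}
\newcommand{\REV}{\textsc{Rev}}
\newcommand{\MPoA}{\textsc{MPoA}}
\title{Efficiency Guarantees from Market Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With symmetric bidders, the first price auction is efficient and earns the same revenue as the second price auction. Both properties fail when bidders differ. We show that the failure is controlled by one observable number, the largest probability $\sigma$ with which any single bidder wins. For arbitrary independent bounded values, every Bayes-Nash equilibrium of the first price auction obtains a $1/(1+2\sigma)$ fraction of the optimal welfare. In first price, second price and all-pay position auctions the welfare loss is an $O(\sigma\log(1/\sigma))$ fraction. In the same auctions a bidder with value $v$ earns within $3\sqrt\sigma\,v$ of her VCG payoff, which gives a revenue equivalence theorem without symmetry. All three rates are optimal. The bounds need neither a large supply nor a predictable price, and they can be certified from the identities of $\tilde O(1/\sigma)$ past winners, without seeing a bid.
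\end{abstract}

\section{Introduction}

The classical theory of efficiency and revenue equivalence \cite{V61,M81} treats the first price auction under the assumption that all bidders draw their values from one distribution. Without this assumption the item can go to the wrong bidder, and the revenues of different formats can be ranked either way \cite{MR00}. Price of anarchy analysis bounds the damage in the worst case. The first price auction always obtains a $1-1/e$ fraction of the optimal welfare \cite{ST13}, and for independent values the exact fraction is $1-1/e^2$ \cite{JL23}. These constants do not tell us whether a particular market is close to efficient.

Hoy, Nekipelov and Syrgkanis \cite{HNS} proposed to answer that question from data, without recovering values as structural econometrics does \cite{GPV}. They estimate a data-dependent version of the revenue covering parameter of \cite{HHT14} from bids. Their guarantee is best when each bidder faces prices that are low relative to the revenue. In a first price auction with many bidders it falls back to $1-1/e$. It therefore cannot confirm the most familiar intuition about markets, that competition makes them efficient.

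Existing proofs of that intuition are limit theorems, in which the number of bidders, and usually the supply, grows under conditions on the value distributions \cite{S99,S01,BJ02,JK06,OS16,FILRS16,HSV26}. Other results assume that the distributions are smooth and nearly identical \cite{FGS04}, or that several bidders usually have values close to the expected highest value \cite{T26}. These hypotheses concern values, which the analyst does not see. They also leave out a common kind of competitive market, in which one item or a few slots are offered to many different bidders, each of whom is only occasionally a serious contender. There the price stays random and the top values stay far apart.

We prove that it suffices to know who wins. Let $\sigma$ be the largest probability with which any one bidder wins. Our results hold for every number of bidders, all independent bounded value distributions and every equilibrium. (For the generalized second price auction we exclude overbidding and ties at positive bids.)
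\begin{itemize}
\item In the first price auction, $\OPT\le(1+2\sigma)\WEL$ (Theorem \ref{thm:fpa}).
\item In the generalized first price, generalized second price and all-pay auctions, the relative welfare loss is $O(\sigma\log(1/\sigma))$, for any number of slots (Theorem \ref{thm:pos}).
\item In all three formats, payoffs are within $O(\sqrt\sigma)$ of those in the VCG auction, and so is the revenue for a fixed number of slots (Theorem \ref{thm:rev}).
\end{itemize}
None of the three rates can be improved (Theorem \ref{thm:lb}). For the first price auction, $\sigma$ can also be replaced by a constant times the largest probability of having the highest value, which depends on the distributions alone (Theorem \ref{thm:prim}). Thus low concentration can take the place of symmetry in both classical theorems. Links between concentration and market performance are standard for Cournot competition \cite{CW76}. To our knowledge, no such bound was known for auctions with private information.

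\section{Preliminaries}

There are $n$ bidders and $K\le n$ slots with click rates $1=\alpha_1\ge\dots\ge\alpha_K>\alpha_{K+1}=0$. A single item is the case $K=1$. Put $d_k=\alpha_k-\alpha_{k+1}$, so that $\sum_kd_k=1$ and slot $j$ gives $\sum_kd_k\one\{j\le k\}$ clicks. Bidder $i$ has a value $v_i\in[0,H]$ per click and quasi-linear utility. Values are independent and their distributions are otherwise arbitrary. The constant $H$ appears in none of our bounds.

Each bidder submits a bid $b_i\ge0$, possibly at random. Ties are broken by independent tags $\omega_i\in[0,1]$, whose laws are atomless and may depend on $i$. This covers both uniform tie-breaking and fixed priorities. Slots are assigned in decreasing lexicographic order of the \emph{extended bids} $B_i=(b_i,\omega_i)$. We consider three payment rules.
\begin{itemize}
\item \emph{Generalized first price} (GFP): a winner pays her own bid per click.
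\item \emph{Generalized second price} (GSP): a winner pays the next lower bid per click, or $0$ if there is none.
\item \emph{All-pay}: every bidder pays her bid.
\end{itemize}
For GSP we consider only equilibria in which $b_i\le v_i$ and ties at positive bids have probability zero. For the other two formats we consider all equilibria.

For an extended bid $\beta$, let $N(\beta)$ be the number of bids $B_j$ above $\beta$, let $N_{-i}(\beta)$ count only $j\ne i$, and let $g_i(\beta)=\Pr[B_i>\beta]$. By bidding $\beta$, bidder $i$ obtains
\[
x_i(\beta)=\sum_kd_kx_i^k(\beta)\ \text{ clicks},\qquad x_i^k(\beta)=\Pr[N_{-i}(\beta)<k].
\]
Write $u_i(v,\beta)$ for her expected utility at value $v$, and $u_i(v)=\sup_\beta u_i(v,\beta)$. The supremum is unchanged if restricted to bids $b\le v$. In a Bayes-Nash equilibrium, $u_i(v_i,B_i)=u_i(v_i)$ almost surely.\footnote{A bidder cannot choose her tag, but would gain nothing by doing so. In GFP and all-pay, and at $b=0$ in GSP, a bid $(b,\omega)$ with $b\le v$ is no better than $b+\epsilon$ as $\epsilon\downarrow0$. In GSP at most one opponent has an atom at $b>0$, so the outcome of $(b,\omega)$ is a mixture of the limiting outcomes of $b+\epsilon$ and $b-\epsilon$.}

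We write $\WEL$ and $\REV$ for the expected welfare and revenue of the equilibrium, and $\OPT>0$ for the expected optimal welfare. The truthful VCG auction has welfare $\OPT$, interim utilities $u_i^*(v)$ and revenue $\REV^*$.

\section{Market-Share Price of Anarchy: Refining the PoA with Winner Data}

The distributional price of anarchy of \cite{HNS} conditions on the whole distribution of bids. We condition on a single statistic of the allocation.

\begin{definition}[Market-Share Price of Anarchy]
The \emph{market share} of a bidder is the probability that she wins a slot in equilibrium, and $\sigma$ is the largest market share. For an auction format, $\MPoA(s)$ is the supremum of $\OPT/\WEL$ over all instances and equilibria with $\sigma\le s$.
\end{definition}

We treat $\sigma$ as known in Section \ref{sec:bound} and estimate it in Section \ref{sec:samples}.

\paragraph{Why should market shares matter?} Inefficiency arises because different bidders face different competition. We compare all of them with an \emph{entrant}, a fictitious bidder $0$ who faces all $n$ equilibrium bids. (An entrant is also used in \cite{HSV26}, to define individual efficiency.) Put $x_0^k(\beta)=\Pr[N(\beta)<k]$, and define $x_0$, $u_0(v,\beta)$ and $u_0(v)$ as above. A bidder who rarely wins faces almost the same problem as the entrant.

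\begin{lemma}\label{lem:entrant}
For all $i$, $k\le K$, $v$ and $\beta=(b,\omega)$:
\begin{enumerate}
\item[(a)] $0\le x_i^k(\beta)-x_0^k(\beta)\le g_i(\beta)\,x_i^k(\beta)\le\sigma$.
\item[(b)] If $b\le v$, then $0\le u_i(v,\beta)-u_0(v,\beta)\le v\sum_kd_k\min\{\sigma,x_i^k(\beta)\}$. This also holds almost surely at $(v,\beta)=(v_i,B_i)$.
\item[(c)] $u_0(v)\le u_i(v)\le u_0(v)+\sigma v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The entrant faces the opponents of $i$ together with $B_i$. Adding $B_i$ pushes $\beta$ out of the top $k$ only if $B_i>\beta$ and $N_{-i}(\beta)<k$. On that event $i$ wins a slot, which proves (a).

Up to the all-pay charge $b$, utility is $\sum_kd_kU_k$ with $U_k=\one\{\text{rank}\le k\}(v-\text{price per click})\in[0,v]$. Adding $B_i$ cannot raise $U_k$. It lowers $U_k$ only if $\beta$ was in the top $k$ and $B_i$ lands above $\beta$ or directly below it. In both cases $i$ wins a slot. This proves (b) for $b\le v$. An equilibrium bid can exceed the value only in GFP with $x_i(B_i)=0$, and then both utilities vanish. Taking suprema over $b\le v$ gives (c).
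\end{proof}

\section{Bounding the Market-Share Price of Anarchy}\label{sec:bound}

We begin with the first price auction, where the bound has a small constant, and then give a different argument that covers all three formats.

\subsection{Single-Item First Price Auction}\label{sec:fpa}

\begin{theorem}\label{thm:fpa}
Let $\underline b$ and $\bar b$ be the endpoints of the support of the winning bid in an equilibrium of the single-item first price auction. Then
\[
\OPT-\WEL\le2\sigma\,(\bar b-\underline b)\qquad\text{and}\qquad\bar b\le\WEL .
\]
In particular $\MPoA(s)\le1+2s$.
\end{theorem}

We measure bids by their quantiles. Let $G(\beta)=\Pr[\max_jB_j\le\beta]$, let $Q_i=G(B_i)$, and let $G_i$ be the CDF of $Q_i$. The winning quantile is uniform, so $\prod_iG_i(t)=t$. Let $b(t)$ be the $t$-quantile of the winning bid. At quantile $t>0$, bidder $i$ bids $b(t)$ and wins with probability $t/G_i(t)$. Her utility is then $\psi_v(t)/G_i(t)$, where
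\[
\psi_v(t)=t\,(v-b(t))
\]
is the utility of the entrant.

Each $\ln G_i$ is nondecreasing and these functions sum to $\ln t$, so they are locally Lipschitz. The \emph{local share} $s_i(t)=tG_i'(t)/G_i(t)$ is the probability that $i$ is the winner, given that the winning quantile is $t$. Thus $\sum_is_i=1$ and $\int_0^1s_i\le\sigma$. Define
\[
p(t)=tb(t),\qquad m(t)=p'(t),\qquad\kappa(t)=m(t)-b(t)=tb'(t).
\]
An entrant with value $m(t)$ would choose quantile $t$ and shade her bid by $\kappa(t)$. For $v>m(t)$ let
\[
s^v(t)=\frac{t\psi_v'(t)}{\psi_v(t)}=\frac{v-m(t)}{v-b(t)}=1-\frac{\kappa(t)}{v-b(t)},
\]
and let $s^v(t)=0$ otherwise. This is nondecreasing in $v$. Finally, let $h_i(t)$ be the larger of $\underline b$ and the essential supremum of $v_i$ on $\{0<Q_i\le t\}$, and let $h=\max_ih_i$.

\begin{lemma}\label{lem:struct}
\begin{enumerate}
\item[(a)] The function $p$ is Lipschitz and convex. Hence $m(t)$ and $t\kappa(t)$ are nondecreasing.
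\item[(b)] For all $i$ and $r\in(0,1)$, we have $s_i(t)\ge s^{h_i(r)}(t)$ for almost every $t>r$. For almost every $t$ we also have $s_i(t)\ge s^{h_i(t)}(t)$.
\item[(c)] Almost surely $v_i\le h_i(Q_i)$. Almost surely, if $Q_i=t>0$ then
\[
(v_i-b(t))(1-s_i(t))=\kappa(t),\qquad v_i\ge m(t),\qquad v_i\ge\min\{h_i(t),h_j(t)\}\ \text{ for all }j\ne i.
\]
\end{enumerate}
\end{lemma}

The identity in (c) is the inversion formula of \cite{GPV}. The monotonicity facts behind (a) and (b) are known in various forms \cite{L99,JL23}, and Appendix \ref{app:fpa} proves them without regularity assumptions. Part (b) is the one that matters here. A bidder who sometimes bids low with a high value must also win often at the bids just above.

\begin{proof}[Proof of Theorem \ref{thm:fpa}]
The winner at quantile $t$ has value at least $m(t)$, so $\WEL\ge\int_0^1m=p(1)=\bar b$.

Condition on the winning quantile $t$. If $h(t)\le m(t)$, no welfare is lost. Otherwise take $i$ with $h_i(t)=h(t)$. By Lemma \ref{lem:struct}(c), no welfare is lost when $i$ wins. By (b), someone else wins with probability at most $\kappa(t)/(h(t)-b(t))$. If $j$ wins, the highest losing quantile has CDF $\prod_{l\ne j}G_l(r)/G_l(t)\ge r/t$. So the expected loss is then at most $\frac1t\int_0^t(h(r)-m(t))^+dr$. Since $\kappa(t)/t=b'(t)$,
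\[
\OPT-\WEL\le\iint_{r<t}b'(t)\,D(r,t)\,dr\,dt,\qquad D(r,t)=\frac{(h(r)-m(t))^+}{h(t)-b(t)},
\]
where $D=0$ if its numerator vanishes. As $h(r)\le h(t)$, we have $D(r,t)\le s^{h(r)}(t)\le\one\{h(r)>m(t)\}$.

We charge part of each term to the quantile $r$ and the rest to $t$. When $\kappa(t)>0$,
\[
b'(t)\le\frac rt\,b'(r)+b'(t)\Big(1-\frac{\kappa(r)}{\kappa(t)}\Big)^+ .
\]
Therefore
\begin{equation}\label{eq:charge}
\OPT-\WEL\le\int_0^1b'(t)\,\big(A(t)+C(t)\big)\,dt,
\end{equation}
where
\[
A(r)=\int_r^1\frac rt\,s^{h(r)}(t)\,dt,\qquad C(t)=\int_0^t\one\{h(r)>m(t)\}\Big(1-\frac{\kappa(r)}{\kappa(t)}\Big)^+dr .
\]
By Lemma \ref{lem:struct}(b), $A(r)\le\max_i\int s_i\le\sigma$. For $C(t)$, note that $m(t)-b(r)\ge\kappa(t)$ and $m(t)\ge m(r)$, so
\begin{equation}\label{eq:col}
\Big(1-\frac{\kappa(r)}{\kappa(t)}\Big)^+\le1-\frac{\kappa(r)}{m(t)-b(r)}=s^{m(t)}(r).
\end{equation}
If $h(r_0)>m(t)$, then by (b) a single bidder has $s_i\ge s^{m(t)}$ almost everywhere on $(r_0,t)$. Letting $r_0$ decrease to the infimum of such points gives $C(t)\le\sigma$. The theorem follows from \eqref{eq:charge} and $\int_0^1b'=\bar b-\underline b$.
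\end{proof}

\paragraph{Comparison with the worst-case PoA} The guarantee $1/(1+2\sigma)$ exceeds the tight worst-case bound $1-1/e^2$ of \cite{JL23} whenever $\sigma\le0.078$, and it tends to $1$ as $\sigma\to0$. The worst-case instance of \cite{JL23} has a dominant bidder, and Theorem \ref{thm:fpa} shows that every substantially inefficient equilibrium needs a bidder with a substantial share.

\paragraph{Comparison with revenue covering from data} The bound of \cite{HNS} on $\OPT/\WEL$ is $\mu/(1-e^{-\mu})$, where $\mu=\max_iT_i/\REV$ and $T_i=\E\max_{j\ne i}b_j$. Since $\sum_i(\REV-T_i)\le\REV$, we have $\mu\ge1-1/n\ge1-\sigma$. So as $\sigma\to0$ that bound tends to $e/(e-1)$, while ours tends to $1$. The two bounds are complementary, since theirs can be small in concentrated markets.

\subsection{Generalizing to Position Auctions}\label{sec:pos}

\begin{theorem}\label{thm:pos}
In every equilibrium of a GFP, GSP or all-pay position auction,
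\[
\OPT-\WEL\le64\,\sigma\ln(e/\sigma)\cdot\OPT .
\]
\end{theorem}

The proof, in Appendix \ref{app:pos}, uses no first-order conditions. Its central quantity is the regret that the bidders would have if their bids were evaluated in the entrant's problem:
\[
R=\sum_i\E\big[u_0(v_i)-u_0(v_i,B_i)\big].
\]
By Lemma \ref{lem:entrant}, equilibrium makes $R$ small. Bidders who exactly solved one common problem would be sorted by value, and we show that the welfare loss is \emph{linear} in $R$, up to a small boundary term. The reason is that both quantities are quadratic in the mass of misplaced bidders. A loss requires two bidders to be out of order, while regret grows with both the number of misplaced bidders and their displacement.

\subsection{Revenue Equivalence Without Symmetry}\label{sec:rev}

\begin{theorem}\label{thm:rev}
In every equilibrium of a GFP, GSP or all-pay position auction, for every bidder $i$ and value $v$,
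\[
|u_i(v)-u_i^*(v)|\le3\sqrt\sigma\,v,\qquad\text{and}\qquad|\REV-\REV^*|\le110\,K\sqrt\sigma\cdot\OPT .
\]
\end{theorem}

So far $\sigma$ has been a property of the equilibrium. For the first price auction, the same conclusions follow from a property of the value distributions.

\begin{theorem}\label{thm:prim}
Let $\sigma^*=\max_i\Pr[v_i\ge v_j\text{ for all }j]$. For the single-item first price auction, Theorems \ref{thm:fpa} and \ref{thm:rev} remain true with $\sigma$ replaced by $17\sigma^*$.
\end{theorem}

When values do not tie, $\sigma^*$ is the largest market share in the truthful second price auction. If that auction has no dominant bidder, then a switch to first price changes welfare and revenue by only a small fraction of $\OPT$, whichever equilibrium is played.

\subsection{Tightness}\label{sec:lb}

\begin{theorem}\label{thm:lb}
There is a constant $c>0$ such that, for every $s\in(0,1/2]$, there are single-item equilibria with $\sigma\le s$ of each of the following kinds.
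\begin{enumerate}
\item[(a)] First price, with $\sigma^*\le s$ and $\OPT-\WEL\ge\frac s{32}\OPT$.
\item[(b)] All-pay, with $\OPT-\WEL\ge c\,s\ln(1/s)\cdot\OPT$.
\item[(c)] First price, with $\REV^*-\REV\ge c\sqrt s\cdot\OPT$, and $u_i(1)-u_i^*(1)\ge c\sqrt s$ for some $i$.
\end{enumerate}
Moreover, the factor $2$ in $\OPT-\WEL\le2\sigma(\bar b-\underline b)$ cannot be replaced by a number below $1$.
\end{theorem}

Hence $\MPoA(s)$ is $1+\Theta(s)$ for the first price auction and $1+\Theta(s\log(1/s))$ for the all-pay auction as $s\to0$. The equilibrium in (c) is fully efficient, so revenue equivalence is more fragile than efficiency. We do not know whether the logarithm is needed for GSP or for GFP with several slots, or whether the factor $K$ in Theorem \ref{thm:rev} is needed.

\section{Market-Share Bound from Samples}\label{sec:samples}

Suppose that we see the winners of $T$ independent runs of the equilibrium. Let $\hat\sigma$ be the largest fraction of runs in which any one bidder won a slot, and let
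\[
\sigma^+=\min\Big\{1,\ \big(\sqrt{\hat\sigma}+\sqrt{2\ln(1/\delta)/T}\,\big)^2\Big\}.
\]

\begin{theorem}
With probability at least $1-\delta$ we have $\sigma\le\sigma^+$, and then Theorems \ref{thm:fpa}, \ref{thm:pos} and \ref{thm:rev} hold with $\sigma^+$ in place of $\sigma$. With probability at least $1-\delta$ we also have $\sigma^+=O\big(\sigma+\frac1T\log\frac{3K}{\sigma\delta}\big)$.
\end{theorem}
\begin{proof}
Apply the lower Chernoff bound to one bidder whose share is $\sigma$. With probability $1-\delta$ it gives $\hat\sigma\ge\sigma-\sqrt{2\sigma\ln(1/\delta)/T}$, which implies $\sigma\le\sigma^+$.

For the second claim, start from singletons and merge two groups of bidders whenever their shares sum to at most $\sigma$. All shares sum to $K$, so at most $3K/\sigma$ groups remain. The number $Z$ of runs in which some member of a given group wins satisfies $\E\,2^Z\le e^{\sigma T}$, so $\Pr[Z\ge2\sigma T+y]\le2^{-y}$. A union bound over the groups finishes the proof.
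\end{proof}

The sample size does not depend on the number of bidders, and bidders who never win need not be observed. As a numerical illustration, suppose that nobody won more than $2\%$ of $10{,}000$ first price auctions. Then, with $99\%$ confidence, the equilibrium is at least $94\%$ efficient.

\section{Sponsored Search Auctions: Model and Scope}

In sponsored search, advertiser $i$ has a quality score $\gamma_i$ and is clicked in slot $k$ with probability $\gamma_i\alpha_k$. If ads are ranked by $\gamma_ib_i$, the substitution $(v_i,b_i)\mapsto(\gamma_iv_i,\gamma_ib_i)$ turns this auction into our GSP. Here $\sigma$ is the largest \emph{impression share}, the fraction of queries on which an advertiser is shown. Theorems \ref{thm:pos} and \ref{thm:rev} then say that, as impression shares fall, every equilibrium approaches VCG in welfare and revenue. This contrasts with the guarantee of about $34\%$ in \cite{C15}, which allows correlated values and ignores shares. We have not optimized our constants for position auctions, and they are too large for numerical use at moderate shares.

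Our model has no reserve price and assumes exact equilibrium. It also assumes independence, so in applications the shares must be computed conditionally on whatever the bidders commonly observe. Independence cannot be dropped: Appendix \ref{app:lb} gives correlated values for which $\sigma=1/n$ and the loss is a constant.

\appendix

\section{Omitted Proofs from Section \ref{sec:fpa}}\label{app:fpa}

We first justify the use of quantiles. The extended bids form a linear continuum, on which $G$ is continuous because tags are atomless. Winning bids are at most $H$, so for each $t\in(0,1]$ there is a least $\beta(t)$ with $G(\beta(t))=t$. Its numerical part is $b(t)$. The nontrivial level sets of $G$ at positive levels are countable in number and carry no mass. So almost surely $B_i=\beta(Q_i)$ when $Q_i>0$, and $\beta(t)$ wins with probability $t/G_i(t)$.

\begin{proof}[Proof of Lemma \ref{lem:struct}]
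Call $t$ \emph{optimal for $(i,v)$} if $\psi_v(t)/G_i(t)=u_i(v)$. This forces $v\ge b(t)$. Almost surely a positive $Q_i$ is optimal for $(i,v_i)$. Hence, for almost every $t$ and every $i$ with $s_i(t)>0$, the point $t$ is optimal for $(i,w_i)$ for some $w_i\le H$. If $t<1$ is optimal for $(i,v)$, and $b$ and $G_i$ are differentiable at $t$, the first-order condition is
\begin{equation}\label{eq:foc}
(v-b(t))(1-s_i(t))=\kappa(t).
\end{equation}

\emph{(a)} If $t$ is optimal for $(i,v)$ and $r<t$, then $\psi_v(t)\ge\psi_v(r)$, because $G_i(t)\ge G_i(r)$ and $\psi_v(r)\ge0$. So $p(t)-p(r)\le H(t-r)$ for almost every $t$, and for every $t$ by left-continuity. Thus $p$ is Lipschitz.

We claim that for almost every $t$ and all $t'>t$,
\begin{equation}\label{eq:tangent}
p(t')\ge p(t)+m(t)(t'-t).
\end{equation}
With $d=b(t')-b(t)$ and $\kappa=\kappa(t)$, this reads $t'(\kappa-d)\le t\kappa$, which is clear if $d\ge\kappa$. Otherwise $\kappa>0$, so by \eqref{eq:foc} the set $J=\{j:s_j(t)>0\}$ has at least two elements. For $j\in J$, the optimality of $t$ for $(j,w_j)$, then \eqref{eq:foc}, then Bernoulli's inequality give
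\[
\frac{G_j(t')}{G_j(t)}\ge\frac{t'}t\Big(1-(1-s_j(t))\frac d\kappa\Big)\ge\frac{t'}t\Big(1-\frac d\kappa\Big)^{1-s_j(t)} .
\]
The product over $J$ of the left sides is at most $t'/t$. So $1\ge\big(\frac{t'}t(1-\frac d\kappa)\big)^{|J|-1}$, which proves the claim.

If $p$ were not convex, it would lie strictly above one of its chords throughout the interior of some interval $[t_1,t_2]$. By \eqref{eq:tangent} with $t'=t_2$, the derivative $m$ would be below the slope of the chord almost everywhere on that interval. This is impossible for a Lipschitz function. So $p$ is convex, and $m$ and $t\kappa=tm-p$ are nondecreasing.

\emph{(b)} The function $v\mapsto s^v(t)$ is nondecreasing and left-continuous, and it vanishes at $v=\underline b$. For the first claim it therefore suffices to show that if $r_0$ is optimal for $(i,v)$, then $s_i\ge s^v$ almost everywhere on $(r_0,1)$.

Take $r_0\le t_1<t_2$ with $m(t_2)<v$, so that $\psi_v$ is positive and increasing on $(0,t_2]$. There are points $r\in[r_0,t_1]$, each optimal for some $(i,w)$, with $G_i(r)$ arbitrarily close to $G_i(t_1)$. (If $G_i(r_0)=G_i(t_1)$, take $r=r_0$.) We may assume $w\ge v$. Indeed, if $w<v$, revealed preference shows that $r$ wins no more often than $r_0$. The two points then give the same allocation and payment, and $r$ is optimal for $(i,v)$ too. Now
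\[
\frac{G_i(t_2)}{G_i(r)}\ge\frac{\psi_w(t_2)}{\psi_w(r)}\ge\frac{\psi_v(t_2)}{\psi_v(r)}\ge\frac{\psi_v(t_2)}{\psi_v(t_1)} .
\]
So $G_i/\psi_v$ is nondecreasing on the part of $(r_0,1)$ where $m<v$. Differentiating gives $s_i\ge s^v$. The second claim follows at the continuity points $t$ of $h_i$, by letting rational $r$ increase to $t$.

\emph{(c)} If $Q_i=0$, then almost surely bidder $i$ has no chance of winning, so $u_i(v_i)=0$ and $v_i\le\underline b=h_i(0)$. If $Q_i>0$, then $v_i\le h_i(Q_i)$ almost surely, because $Q_i$ has no positive atoms and $h_i$ has countably many jumps.

The identity is \eqref{eq:foc}, and together with $v_i\ge b(t)$ it gives $v_i\ge m(t)$. If $\kappa(t)>0$, it says that $s_i(t)=s^{v_i}(t)$. Since $s^v(t)$ is then strictly increasing for $v\ge m(t)$, part (b) gives $v_i\ge h_i(t)$. If $\kappa(t)=0$, part (b) shows that every $j$ with $h_j(t)>m(t)$ has $s_j(t)=1$. There is at most one such $j$, so $\min\{h_i(t),h_j(t)\}\le m(t)\le v_i$.
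\end{proof}

\section{Omitted Proofs from Sections \ref{sec:pos} and \ref{sec:rev}}\label{app:pos}

When only allocations matter, we replace an extended bid $\beta$ by the real number $\sum_j\Pr[B_j\le\beta]$. This preserves the order of the $B_i$ almost surely and keeps their laws atomless. The functions $x_i^k$ become continuous, and $x_0^k$ takes every value in $[0,1]$. Let
\[
\lambda(t)=\E N(t),\qquad\Lambda(z)=\sum_i\Pr[v_i>z],\qquad\ell=\ln(e/\sigma).
\]
By independence,
\begin{equation}\label{eq:chernoff}
\Pr[N(t)\le k]\le2^k\,\E\,2^{-N(t)}\le2^ke^{-\lambda(t)/2}.
\end{equation}

The function $u_0$ is convex with $u_0(0)=0$. Let $\xi(z)\in[0,1]$ be its right derivative. For any $z\ge0$ we have $u_0(z)\ge u_0(z,\beta)=u_0(v,\beta)-(v-z)x_0(\beta)$, and hence
\begin{equation}\label{eq:regret}
u_0(v)-u_0(v,\beta)\ge\int_z^v\big(\xi(w)-x_0(\beta)\big)\,dw .
\end{equation}

\begin{lemma}[Summing over bidders]\label{lem:sum}
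\begin{enumerate}
\item[(a)] For nondecreasing $\phi\ge0$, we have $\sum_i\E\,\phi(x_i^k(B_i))\le\int_0^\infty\phi(\min\{1,2^ke^{-\lambda/2}\})\,d\lambda$.
\item[(b)] If random variables $\phi_i\in[0,c]$ satisfy $\sum_i\E\phi_i\le cM$, then $\sum_i\E[v_i\phi_i]\le c\int_0^\infty\min\{M,\Lambda(z)\}\,dz$.
\item[(c)] Both $\sum_kd_k\int\min\{k,\Lambda\}\,dz$ and $\int\min\{1,\Lambda\}\,dz$ are at most $\frac e{e-1}\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $x_i^k(t)\le\Pr[N(t)\le k]$ and \eqref{eq:chernoff}, and note that the laws of the $\lambda(B_i)$ sum to Lebesgue measure on $[0,n]$. For (b), write $v_i=\int_0^\infty\one\{v_i>z\}\,dz$. Part (c) is the standard correlation gap bound (see \cite{Y11}). With $S_z=\{i:v_i>z\}$,
\[
\E\min\{k,|S_z|\}\ge k\big(1-\E(1-1/k)^{|S_z|}\big)\ge k(1-e^{-\Lambda(z)/k})\ge(1-1/e)\min\{k,\Lambda(z)\},
\]
while $\OPT=\sum_kd_k\int\E\min\{k,|S_z|\}\,dz\ge\E\max_iv_i$.
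\end{proof}

The next lemma compares misallocation with regret. It does not use equilibrium.

\begin{lemma}[Misallocation and regret]\label{lem:level}
Let each bidder be labeled high or low, with the pairs (bid, label) independent across bidders. Call the $k$ highest bidders winners. With $S$ the set of high bidders, let $L=\min\{k,|S|\}-\#\{\text{high winners}\}$. For a threshold $\beta$ put
\[
\rho^-=\sum_i\E\big[\one\{i\text{ high}\}(x_0^k(\beta)-x_0^k(B_i))^+\big],\qquad
\rho^+=\sum_i\E\big[\one\{i\text{ low}\}(x_0^k(B_i)-x_0^k(\beta))^+\big].
\]
If $g_i(\theta)\le1/2$ for all $i$, then $\E[L\,\one\{N(\theta)>k\}]\le6(\rho^++\rho^-)$.
\end{lemma}
\begin{proof}
Note that $L$ is at most the number of high losers and at most the number of low winners. Let $Y$ be the $k$-th highest bid, whose CDF is $x_0^k$. Let $Y_i$ be the $k$-th highest bid among $j\ne i$. If $Y_i>\theta\ge B_i$ then $Y=Y_i$, so
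\begin{equation}\label{eq:clone}
\Pr[Y_i\in I]\le2\Pr[Y\in I]\quad\text{for every interval }I\subseteq(\theta,\infty).
\end{equation}
On the event $N(\theta)>k$, every $Y_i$ exceeds $\theta$. We split this event into three cases.

\emph{Case $N(\beta)<k$.} A high loser $i$ has $B_i<Y_i\le\beta$. Since $Y_i$ is independent of the bid and label of $i$, \eqref{eq:clone} shows that this case contributes at most $2\rho^-$.

\emph{Case $N(\beta)>k$.} A low winner $i$ has $\beta<Y_i<B_i$. In the same way, this case contributes at most $2\rho^+$.

\emph{Case $N(\beta)=k$.} This case is empty unless $\beta>\theta$, so we may assume $g_i(\beta)\le1/2$ for all $i$. Let $M^+$ count the low bidders above $\beta$, and $M^-$ the high bidders below $\beta$. Let $a_i$ and $c_i$ be the probabilities that $i$ is counted in $M^+$ and in $M^-$, respectively. Negative subscripts indicate omitted bidders. Define
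\[
P_i=\E\,\frac{\one\{N_{-i}(\beta)=k-1\}}{1+M^+_{-i}},\qquad P_j'=\E\,\frac{\one\{N_{-j}(\beta)=k-1\}}{1+M^-_{-j}} .
\]
In this case $L\le\min\{M^+,M^-\}$. Write the minimum as $M^+M^-/\max\{M^+,M^-\}$ and expand the numerator as a sum over pairs. The contribution is then at most
\[
\sum_{i\ne j}a_ic_j\,\E\,\frac{\one\{N_{-ij}(\beta)=k-1\}}{1+\max\{M^+_{-ij},M^-_{-ij}\}}\le\sum_{i,j}a_ic_j\min\{2P_i,4P'_j\}.
\]
The inequality holds because an omitted bidder is below $\beta$ with probability at least $1/2$. Restoring her there leaves $N(\beta)$ and $M^+$ unchanged, and at most doubles $1+M^-$. The kernel $\min\{x,y\}=\int_0^\infty\one\{x>w\}\one\{y>w\}\,dw$ is positive semidefinite. So the last sum is at most
\begin{equation}\label{eq:psd}
\sum_{i,l}a_ia_l\min\{P_i,P_l\}+2\sum_{j,l}c_jc_l\min\{P'_j,P'_l\}.
\end{equation}

Let $\mu^+(t)=\sum_i\Pr[i\text{ low},B_i>t]$, so that $\rho^+=\E[\mu^+(Y)\one\{Y>\beta\}]$. When $N(\beta)=k$, the bid $Y$ is the lowest one above $\beta$. So $\mu^+(Y)$ is at least the average of $\mu^+(B_l)$ over the $M^+$ low bidders $l$ above $\beta$. Taking expectations,
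\[
\rho^+\ge\sum_lP_l\,\E\big[\mu^+(B_l)\one\{l\text{ low},B_l>\beta\}\big]=\sum_{i,l}P_l\,\pi_{il}.
\]
Here $\pi_{il}$ is the probability that independent copies of $i$ and $l$ are both low and above $\beta$, with $i$ the higher. Since $\pi_{il}+\pi_{li}=a_ia_l$, the first sum in \eqref{eq:psd} is at most $2\rho^+$.

Similarly, $\rho^-=\E[\mu^-(Y)\one\{Y<\beta\}]$ with $\mu^-(t)=\sum_j\Pr[j\text{ high},B_j<t]$. When $N(\beta)=k-1$, the bid $Y$ is the highest one below $\beta$. Averaging over the $M^-$ high bidders below $\beta$ gives $\sum_{j,l}c_jc_l\min\{P'_j,P'_l\}\le2\rho^-$ in the same way. So the third case contributes at most $2\rho^++4\rho^-$, and the three cases together at most $4\rho^++6\rho^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The claim is trivial if $\sigma\ge1/2$, so assume $\sigma<1/2$. Put $V=\sum_kd_k\int\min\{k,\Lambda\}\,dz$.

\emph{Bounding the regret.} By Lemma \ref{lem:entrant}(c) and equilibrium, $u_0(v_i)\le u_i(v_i,B_i)$. Lemma \ref{lem:entrant}(b) then gives
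\[
R\le\sum_kd_k\sum_i\E\big[v_i\min\{\sigma,x_i^k(B_i)\}\big].
\]
By Lemma \ref{lem:sum}(a), $\sum_i\E\min\{\sigma,x_i^k(B_i)\}\le\sigma(2k\ln2+2\ln(1/\sigma)+2)\le4\sigma k\ell$. So $R\le4\sigma\ell V$ by Lemma \ref{lem:sum}(b).

\emph{Splitting into levels.} For $z\ge0$, label $i$ high if $v_i>z$, and choose $\beta$ with $x_0(\beta)=\xi(z)$. Let $L_{k,z}$ and $\rho^\pm_{k,z}$ be the quantities of Lemma \ref{lem:level}. Then
\[
\OPT-\WEL=\sum_kd_k\int_0^\infty\E L_{k,z}\,dz .
\]
In \eqref{eq:regret}, take the lower limit to be the point where $\xi$ crosses $x_0(B_i)$, which may be $0$ or tend to $\infty$. This gives
\[
u_0(v_i)-u_0(v_i,B_i)\ge\int_0^\infty\Big[\one\{v_i>z\}(\xi(z)-x_0(B_i))^++\one\{v_i\le z\}(x_0(B_i)-\xi(z))^+\Big]dz .
\]
All the $x_0^k$ are nondecreasing, so the positive parts split over $k$. Hence
\[
\sum_kd_k\int(\rho_{k,z}^++\rho_{k,z}^-)\,dz\le R.
\]

\emph{The lowest bids.} Fix $k$ and choose $\theta$ with $x_0^k(\theta)=2\sigma$. Lemma \ref{lem:entrant}(a) gives $g_i(\theta)\le1/2$, so Lemma \ref{lem:level} applies. It remains to bound the loss on the event $\mathcal E=\{N(\theta)\le k\}$. By \eqref{eq:chernoff} with $k-1$ in place of $k$, we have $\lambda(\theta)\le2k\ln(1/\sigma)$. Also
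\[
k\Pr[N(\theta)=k]=\sum_ig_i(\theta)\Pr[N_{-i}(\theta)=k-1]\le2\lambda(\theta)\Pr[N(\theta)=k-1].
\]
So $\Pr[\mathcal E]\le2\sigma(1+4\ln(1/\sigma))\le8\sigma\ell$. Moreover
\[
\E[|S_z|\one_{\mathcal E}]\le\sum_i\Pr[v_i>z]\Pr[N_{-i}(\theta)\le k]\le2\Lambda(z)\Pr[\mathcal E].
\]
As $L_{k,z}\le\min\{k,|S_z|\}$, we get $\E[L_{k,z}\one_{\mathcal E}]\le16\sigma\ell\min\{k,\Lambda(z)\}$.

\emph{Concluding.} Altogether $\OPT-\WEL\le6R+16\sigma\ell V\le40\sigma\ell V\le64\sigma\ell\cdot\OPT$, by Lemma \ref{lem:sum}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
The VCG utility is $u_i^*(v)=\int_0^vy_i(z)\,dz$, where $y_i(z)=\sum_kd_k\Pr[|S_z\setminus\{i\}|<k]$. Fix $\eta\in(0,1)$ and $z>0$. By Lemma \ref{lem:entrant}, almost surely $u_0(v_j)-u_0(v_j,B_j)\le\sigma v_j$. Together with \eqref{eq:regret} this gives
\[
v_j>\tfrac z{1-\eta}\ \Rightarrow\ x_0(B_j)\ge\xi(z)-\tfrac\sigma\eta,\qquad\quad
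v_j\le(1-\eta)z\ \Rightarrow\ x_0(B_j)\le\xi(z)+\tfrac\sigma\eta .
\]
If $x_0(t)<\xi(z)-\sigma/\eta$, then every bidder with value above $z/(1-\eta)$ bids above $t$. So $y_i(z/(1-\eta))\ge x_i(t)\ge x_0(t)$. If $x_0(t)>\xi(z)+\sigma/\eta$, then every bidder above $t$ has value above $(1-\eta)z$. So $y_i((1-\eta)z)\le x_i(t)\le x_0(t)+\sigma$. By the continuity of $x_0$,
\[
y_i\big(\tfrac z{1-\eta}\big)\ge\xi(z)-\tfrac\sigma\eta,\qquad y_i((1-\eta)z)\le\xi(z)+\tfrac\sigma\eta+\sigma .
\]
Integrating and using Lemma \ref{lem:entrant}(c),
\[
u_i((1-\eta)v)\le u_i^*(v)+\big(\tfrac\sigma\eta+\sigma\big)v,\qquad u_i^*((1-\eta)v)\le u_i(v)+\big(\tfrac\sigma\eta+\sigma\big)v .
\]
Let $a,a^*\in[0,1]$ be subgradients of $u_i$ and $u_i^*$ at $v$. The first inequality gives $u_i(v)-u_i^*(v)\le v(\eta a+\sigma/\eta+\sigma)$. If $a>\sigma$, take $\eta=\sqrt{\sigma/a}$. Otherwise use $u_i(v)\le va$. Arguing in the same way with the second inequality,
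\begin{equation}\label{eq:payoff}
-3v\sqrt{\sigma a^*}\le u_i(v)-u_i^*(v)\le3v\sqrt{\sigma a}.
\end{equation}
This proves the first claim.

At $v=v_i$ we may take $a=x_i(B_i)\le x_i^K(B_i)$. Lemma \ref{lem:sum}(a) gives $\sum_i\E\sqrt{x_i^K(B_i)}\le2K\ln2+4\le6K$. Parts (b) and (c) then give $\sum_i\E[v_i\sqrt a]\le10K\cdot\OPT$. The same bound holds for $a^*$, by applying the lemma to truthful bids. So by \eqref{eq:payoff} the total expected utilities in the two auctions differ by at most $30K\sqrt\sigma\cdot\OPT$. Their welfares differ by at most $64\sigma\ell\cdot\OPT\le78\sqrt\sigma\cdot\OPT$. Revenue is welfare minus total utility, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
We use the notation of Section \ref{sec:fpa}. Fix $r$ and take $j$ with $h_j(r)=h(r)$. If $Q_j>r$ and all other quantiles are at most $r$, then $j$ has the highest value, by Lemma \ref{lem:struct}(c). So $(1-G_j(r))\,r/G_j(r)\le\sigma^*$. Integrating Lemma \ref{lem:struct}(b), we get for $t>r$ and $v=h(r)>m(t)$ that
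\begin{equation}\label{eq:star}
\frac{\psi_v(t)}{\psi_v(r)}\le\frac{G_j(t)}{G_j(r)}\le1+\frac{\sigma^*}r .
\end{equation}

Next we show that for every bidder $i$,
\begin{equation}\label{eq:big}
\int_0^1s_i(t)\,\one\{s_i(t)>4\sigma^*/t\}\,dt\le2\sigma^* .
\end{equation}
Suppose that $Q_i=t$ and $v_i<v:=h(t/2)$. Then $v>m(t)$, and $s_i(t)\le s^v(t)$ by \eqref{eq:foc}. The concavity of $\psi_v$ gives $\psi_v(t/2)\le\psi_v(t)(1-s^v(t)/2)$. With \eqref{eq:star} at $r=t/2$, this yields $s_i(t)\le4\sigma^*/t$. So when $Q_i=t$ and $s_i(t)>4\sigma^*/t$, we have $v_i\ge h(t/2)$ almost surely. Bidder $i$ then has the highest value if all other quantiles are at most $t/2$, which has probability at least $t/(2G_i(t))$. Integrating against $G_i'(t)\,dt$ proves \eqref{eq:big}.

It follows from \eqref{eq:big} that
\begin{equation}\label{eq:six}
\ln\frac1{G_i(r)}=\int_r^1s_i(t)\,\frac{dt}t\le\frac{6\sigma^*}r .
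\end{equation}

\emph{Welfare.} By \eqref{eq:six} and Lemma \ref{lem:struct}(b), $A(r)\le6\sigma^*$. For $C(t)$, fix $r_0$ with $h(r_0)>m(t)$. By \eqref{eq:col}, the integrand on $(r_0,t)$ is at most $s^{m(t)}(r)\le s_i(r)$ for one bidder $i$. The points with $s_i(r)>4\sigma^*/r$ contribute at most $2\sigma^*$. The other points with $r\ge t/2$ contribute at most $4\sigma^*\ln2\le3\sigma^*$.

At any remaining point where the integrand is positive, $r<t/2$ and $\kappa(r)<\kappa(t)$. Since $r\kappa(r)$ is nondecreasing, $b(t)-b(r)\ge r\kappa(r)(1/r-1/t)\ge\kappa(r)/2$. Hence $m(t)-b(r)\ge\frac32\kappa(r)$, so $1/3\le s^{m(t)}(r)\le4\sigma^*/r$, and $r\le12\sigma^*$. These points therefore contribute at most $12\sigma^*$. So $C(t)\le17\sigma^*$, and \eqref{eq:charge} gives $\OPT-\WEL\le23\sigma^*(\bar b-\underline b)$.

\emph{Payoffs.} We claim that $x_i(\beta)-x_0(\beta)\le17\sigma^*$ for all $\beta$, and may assume $6\sigma^*\le1$. If $r=G(\beta)\ge6\sigma^*$, the difference is $r(1/G_i(r)-1)\le6(e-1)\sigma^*$, by \eqref{eq:six}. Otherwise it is at most $x_i(\beta)\le6\sigma^*/G_i(6\sigma^*)\le6e\sigma^*$.

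In this auction $u_i(v,\beta)-u_0(v,\beta)=(v-b)(x_i(\beta)-x_0(\beta))$. The proof of Theorem \ref{thm:rev} uses $\sigma$ only to bound these two differences and the welfare loss. So it applies with $17\sigma^*$ in place of $\sigma$.
\end{proof}

\section{Omitted Proofs from Section \ref{sec:lb}}\label{app:lb}

In all the examples, a bidder with value $0$ bids $0$.

\paragraph{Proof of Theorem \ref{thm:lb}(a) and of the last claim} We start from a standard kind of two-bidder example (compare \cite{V61,MR00}). Let $0<q<w<1$. Bidder 1 has value $1$ and wins all ties. Bidder 2 has value $w$ with probability $q$, and value $0$ otherwise. Their bids have CDFs $\frac{w-q}{w-b}$ and $\frac{1-q}{1-b}$ on $[0,q]$, respectively. Each positive type is indifferent among its bids and cannot gain from any other, so this is an equilibrium. Its loss is at least $(1-w)\,q\,(1-q/w)$, and $\bar b-\underline b=q$. Taking $w=\sqrt q\to0$ proves the last claim of the theorem.

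Now take $w=1/2$ and $q=1/4$, so that the loss is at least $1/16$. Add $M\ge1/s$ bidders, each with value $2$ with probability $1-s^{1/M}$ and value $0$ otherwise. With value $2$ they bid above $1/4$, according to the overall CDF
\[
s^{1/M}\Big(\frac{7/4}{2-b}\Big)^{1/(M-1)},
\]
up to the bid where it reaches $1$. They are indifferent on this range, and their utility is increasing on $(0,1/4]$. On the new range, the utility of an original bidder with value $v\le1$ is proportional to $(v-b)(2-b)^{-M/(M-1)}$, which decreases for $b<v$. So we again have an equilibrium.

The original bidders win with total probability $s$, and each new bidder with probability at most $1/M$. For large $M$ we also have $\sigma^*\le s$. The loss is at least $s/16$, and $\OPT\le2$.\qed

\paragraph{Proof of Theorem \ref{thm:lb}(b)} Break ties uniformly and let $J=\lceil\log_2(1/s)\rceil$. For $j=0,\dots,J-1$ put
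\[
N_j=2^{J+2-j},\qquad a_j=\frac2{3N_j},\qquad w_j=\prod_{l\le j}(1-a_l)\ge\frac56 .
\]
Block $j$ has $N_j$ bidders with exponent $a=a_j$ and $N_j$ bidders with exponent $a=a_j/2$. The exponents in a block sum to $1$.

We specify bids through quantiles $t\in[2^{-J},1]$. Let $b(2^{-J})=0$, and let $b$ be continuous with slope $w_j$ on $I_j=(2^{-j-1},2^{-j}]$. A bidder of block $j$ bids at most $b(t)$ with probability
\[
G_i(t)=\big(\min\{1,\max\{1/2,\,2^jt\}\}\big)^a .
\]
Then $\prod_iG_i(t)=t$, so a positive bid $b(t)$ wins with probability $t/G_i(t)$. The derivative of this probability in $t$ is $2^a$ below $I_j$, is $(1-a)(2^jt)^{-a}$ on $I_j$, and is $1$ above $I_j$. The slope of $b$ increases with $t$, and $(1-a)/w_j\ge1/w_{j-1}$ for $j\ge1$. So the winning probability is a concave function of the positive bid. Give the bidder the value
\[
w_j(2^jt)^a/(1-a)\in[1/2,2]
\]
when she bids $b(t)$ with $t\in I_j$, and value $0$ when she bids $0$. By concavity, this is an all-pay equilibrium. Each share is at most $a_j2^{-j-1}+2^{-J}/n\le s$.

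Consider the event that all blocks $l<j$ bid $0$, the best bidder of block $j$ with exponent $a_j/2$ has $2^jt\in(0.9,1]$, and the best one with exponent $a_j$ has $2^jt\in(0.8,0.9]$. Its probability is $c_02^{-j}$, where $c_0=(1-0.9^{1/3})(0.9^{2/3}-0.8^{2/3})$. On this event the first of these two bidders wins. The logarithm of the ratio of the second bidder's value to hers is at least
\[
a_j\ln0.8+\ln\frac{1-a_j/2}{1-a_j}\ge\frac{a_j}4,
\]
so the loss is at least $a_j/8$. These events are disjoint, so the total loss is at least $\sum_jc_02^{-j}a_j/8=c_0J2^{-J}/48$. Finally, $\OPT\le2$.\qed

\paragraph{Proof of Theorem \ref{thm:lb}(c)} Break ties uniformly, and let $L=\lceil\sqrt{2/s}\rceil$ and $q=1/L^2$. There are $L$ groups of $L$ bidders. A member of group $g$ has value $v_g=g/L$ with probability $q$, and value $0$ otherwise. Define $b_0=0$ and $v_g-b_g=(v_g-b_{g-1})(1-q)^{L-1}$. With positive value, a member of group $g$ bids in $[b_{g-1},b_g]$, according to the overall CDF
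\[
(1-q)\Big(\frac{v_g-b_{g-1}}{v_g-b}\Big)^{1/(L-1)} .
\]
She is indifferent on her own interval. On the interval of another group $g'$, her utility is proportional to $(v_g-b)(v_{g'}-b)^{-L/(L-1)}$. For $b<v_g$ this increases exactly when $v_g\ge v_{g'}-(v_{g'}-b)/L$. So it increases if $g'<g$ and decreases if $g'>g$. Hence we have an equilibrium. It is efficient, and $\sigma\le2/L^2\le s$.

Let $\pi_j=(1-q)^{L(L-j)}\ge1/4$ be the probability that all groups above $j$ have value $0$. Let $U_g$ and $U_g^*$ be the first price and second price payoffs of type $v_g$, with $U_0=0$. Evaluating $U_g$ at $b_{g-1}$, and $U_{g-1}$ at the same bid, gives $U_g=(U_{g-1}+\pi_{g-1}/L)/(1-q)$. Therefore
\[
U_g=\sum_{j=0}^{g-1}\frac{\pi_j}L(1-q)^{j-g},\qquad U_g^*=\sum_{j=0}^{g-1}\frac{\pi_j}L(1-q)^{-1},\qquad U_g-U_g^*\ge\frac{q\,g(g-1)}{8L}.
\]
In particular $U_L-U_L^*\ge1/(16L)$. Both auctions are efficient, so
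\[
\REV^*-\REV=\sum_gLq\,(U_g-U_g^*)\ge\frac{L^2-1}{24L^3}\ge\frac1{32L},
\]
while $\OPT\le1$.\qed

\paragraph{Independence is necessary} Take the two-bidder example with $w=1/2$ and $q=1/4$, and add $1$ to all values and bids. Let the lowest type of bidder 2, who now has value $1$, instead bid uniformly on $[1/2,1]$. This is an equilibrium without ties, and its loss is at least $1/16$. Assign the two roles to a uniformly random ordered pair among $n$ bidders, and give everyone else value $0$. Each bidder's value reveals her role, so the same strategies form an equilibrium for these correlated values. Every market share is $1/n$, and the loss is unchanged.

\end{document}
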